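\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{assume}{Assumption}
\newtheorem{define}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{Strong mean-field limits for stochastic Cucker-Smale systems\\ without velocity truncation}
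\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove uniqueness for the stochastic kinetic Cucker-Smale equation, and strong convergence of the particle system towards it, when the communication weight is perturbed by a space-dependent common noise and the velocities are not truncated. Individual and environmental noises may be present. The initial law only needs a finite second moment. The weights are bounded with gradient $O(1/|x|)$, as the usual Cucker-Smale weights are. Propagation of chaos holds in probability at the optimal rate $N^{-1/2}$. For this model only subsequential convergence in law was known, and even without noise the available uniqueness theorems assume an exponential velocity moment. The proof uses a weighted distance between trajectories which records the dispersion of fast particles. The same scheme extends Rosello's strong convergence theorem for bounded noise coefficients to individual noises and non-compact data, and provides it with a rate.

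\medskip
\textbf{Keywords:} Cucker-Smale model, common noise, mean-field limit, propagation of chaos, stochastic Fokker-Planck equation, dispersion.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview of the model.}

In a flock, velocities line up although no individual directs the others. Cucker and Smale \cite{CuS} describe this by letting each velocity relax towards a weighted average of all the velocities. Write $Z^{i,N}=(X^{i,N},V^{i,N})\in\R^{2d}$ for the state of the $i$-th individual, and set
\[
\mu^N_t=\frac1N\sum_{i=1}^N\delta_{Z^{i,N}_t},\qquad A_\psi[\mu](x,v)=\int\psi(x-y)(w-v)\,d\mu(y,w).
\]
Their system is $\dot X^{i,N}=V^{i,N}$, $\dot V^{i,N}=A_\psi[\mu^N](Z^{i,N})$, usually with $\psi(x)=\lambda(1+|x|^2)^{-\gamma}$.

Randomness may act on each individual separately, on the environment, or on the weight $\psi$; see \cite{CDP}. We take the three effects together:
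\begin{equation}\label{cs}
\begin{aligned}
dX^{i,N}_t&=V^{i,N}_t\,dt,\\
dV^{i,N}_t&=A_\psi[\mu^N_t](Z^{i,N}_t)\,dt+\sum_kA_{\phi_k}[\mu^N_t](Z^{i,N}_t)\circ d\beta^k_t\\
&\qquad+\sum_le_l(Z^{i,N}_t)\circ d\hat\beta^l_t+\sum_l\sigma_l(Z^{i,N}_t)\circ dB^{i,l}_t .
\end{aligned}
\end{equation}
The sums are finite and all the Brownian motions are independent. When $e_l=\sigma_l=0$, the expected limit of $\mu^N$ solves
\begin{equation}\label{csspde}
d\mu_t+v\cdot\nabla_x\mu_t\,dt+\nabla_v\cdot(A_\psi[\mu_t]\mu_t)\,dt+\sum_k\nabla_v\cdot(A_{\phi_k}[\mu_t]\mu_t)\circ d\beta^k_t=0 .
\end{equation}

The Lipschitz constant of $A_\psi[\mu]$ in $x$ grows like $|v|$, so the Lipschitz theory \cite{Sz,KX,CF} does not apply. Without noise, the limit is classical for compactly supported data \cite{HL,CCR}. For unbounded velocities, Ha and Wang \cite{HW1} recently proved stability and a mean-field limit assuming $\int e^{\alpha|v|}d\mu_0<\infty$. They point out in \cite{HW2} that, with polynomial tails, truncation produces a modulus too weak for uniqueness. With additive individual noise, Bolley, Ca\~nizo and Carrillo \cite{BCC} also use exponential moments, and reach a mean square error $N^{-1+\epsilon}$ under the strongest of their tail assumptions. Noise in the weight is treated in \cite{ChS,HJR} when $\phi_k$ is constant.

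The closest work is that of Rosello \cite{R}, who allows $\phi_k$ to depend on $x$. For sublinear, locally Lipschitz coefficients and data with $2+\delta$ moments, \cite[Theorem 1]{R} shows that a subsequence of $\mu^N$ converges in law to a martingale solution. Strong convergence and propagation of chaos \cite[Theorems 2 and 3]{R} require a bounded noise coefficient, no individual noise and compactly supported data. In \eqref{cs} this means truncating the velocities in $A_{\phi_k}$. Uniqueness is then obtained among solutions transported by a flow, and no rate is given.

Removing the truncation is not a matter of better tail estimates. Already for a constant $\phi_k$, the noise multiplies relative velocities by a log-normal factor, which has no exponential moment. General results for locally Lipschitz McKean-Vlasov equations do not help either. They require exponential integrability \cite{Erny}, Lipschitz constants that do not depend on the state, or a diffusion that is independent of the law and through which the drift factors; see the discussion in \cite{HLS}. Some structure is needed, since local Lipschitz continuity alone does not imply uniqueness \cite{Sch}.

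The structure we use is dispersion. Let $\jb{x}=(1+|x|^2)^{1/2}$. We ask each of the weights $\psi,\phi_k$ to be locally Lipschitz, with
\begin{equation}\label{weight}
|\phi(x)|+\jb{x}\,|\nabla\phi(x)|\le K\quad\text{a.e.}
\end{equation}
This holds for $\lambda(1+|x|^2)^{-\gamma}$ and $\lambda(1+|x|)^{-\gamma}$ with any $\gamma\ge0$, and for compactly supported Lipschitz functions. We ask each of the fields $e_l,\sigma_l$ to have the form
\begin{equation}\label{field}
av+e_0(x,v),\qquad a\in\R,\quad e_0\in C^2,\quad e_0,\ \nabla_ve_0,\ (\nabla_ve_0)v\ \text{ bounded and Lipschitz}.
\end{equation}
This covers additive noise, the multiplicative noise $D(v-v_e)$ of \cite{AH}, and smooth compactly supported functions of $v$. Under these conditions we prove uniqueness, strong convergence and the optimal rate for every initial law with a finite second moment.

Here is the idea, in heuristic form. A particle of large speed $R$ moves almost in a straight line, because the large part of its acceleration is parallel to its velocity. By \eqref{weight}, the Lipschitz constant in $x$ that it sees is at most of order $\Lambda_t=R/(1+R|t-t_0|)$, where $t_0$ is the time at which it passes closest to the origin. Gr\"onwall's lemma would cost $\exp\int\Lambda_t^2dt\approx e^{R}$. But noise acts on positions only through velocities, and measuring position errors in the right unit replaces the rate $\Lambda^2$ by $\Lambda^{2/3}$. The integral of $\Lambda_t^{2/3}$ is bounded uniformly in $R$. Changing the unit along the trajectory costs a factor $R^2$, which a second moment can pay for. Proposition \ref{key} makes this rigorous.

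Several ingredients have precedents. Transport costs with polynomial weights appear in \cite{FH}, and costs that weight positions and velocities differently in \cite{Iac}. The function $\Gamma$ in our proof is a multiplier in the spirit of Morawetz \cite{Mor} and Lions and Perthame \cite{LP}. Exponential weights with a decreasing exponent come from \cite{BCC,R}. We use Sznitman's coupling \cite{Sz}, stopped according to empirical moments, as is done for other models in \cite{Vaes}.

We work with a general system in $\R^D$, written in It\^o form. Let $(\Omega,\cF,(\cF_t),\Pb)$ carry independent finite-dimensional $(\cF_t)$-Brownian motions $\beta$ and $B,B^1,B^2,\dots$, and consider
\begin{equation}\label{particles}
dZ^{i,N}_t=F[\mu^N_t](Z^{i,N}_t)\,dt+G[\mu^N_t](Z^{i,N}_t)\,d\beta_t+\Sigma[\mu^N_t](Z^{i,N}_t)\,dB^i_t,\qquad1\le i\le N .
\end{equation}
The matrix $H=(F,G,\Sigma)$ is given by a kernel $h=(f,g,\sigma)$:
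\[
H[\mu](z)=\iint h(z,z_1,z_2)\,d\mu(z_1)\,d\mu(z_2).
\]
Three arguments are needed because of the Stratonovich correction. Let $(\cF^\beta_t)$ be the completed filtration of $\beta$. The limiting trajectory should solve
\begin{equation}\label{mkv}
dZ_t=F[\mu_t](Z_t)\,dt+G[\mu_t](Z_t)\,d\beta_t+\Sigma[\mu_t](Z_t)\,dB_t,\qquad\mu_t=\cL(Z_t\,|\,\cF^\beta_T),
\end{equation}
and its conditional law should solve
\begin{equation}\label{spde}
d\mu_t+\nabla\cdot(F[\mu_t]\mu_t)\,dt+\nabla\cdot(G[\mu_t]\mu_t)\,d\beta_t=\tfrac12\nabla^2:\big((GG^T+\Sigma\Sigma^T)[\mu_t]\,\mu_t\big)\,dt .
\end{equation}

\subsection{Main results.}

Fix $T>0$ and let $\cC=C([0,T];\R^D)$, with norm $\|\cdot\|_\infty$. We denote by $\cP_p(E)$ the probability measures on $E$ with a finite moment of order $p$, and by $W_p$ the Wasserstein distance. We regard $\mu^N=\frac1N\sum_i\delta_{Z^{i,N}}$ as a measure on $\cC$, and write $\bz=(z,z_1,z_2)$. Throughout the paper, \emph{one} of the following two assumptions is in force.

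\begin{assume}[Dispersive kinetic interaction]\label{A1}
Here $D=2d$ and $z=(x,v)$. The first $d$ rows of $h$ are $(v,0,0)$. The last $d$ rows form a matrix $k$ such that, for some row vector $a(\bz)$ with $|a(\bz)|\le K$,
\begin{align}
|k(\bz)-v\,a(\bz)|&\le K(\jb{z_1}+\jb{z_2}),\label{K1}\\
|k(\bz)-k(\tilde\bz)|&\le K|v-\tilde v|+K\frac{\jb z}{\jb x}(\jb{z_1}+\jb{z_2})\big(|x-\tilde x|+|z_1-\tilde z_1|+|z_2-\tilde z_2|\big).\label{K2}
\end{align}
The initial law $\mu_0$ belongs to $\cP_2(\R^{2d})$.
\end{assume}

\begin{assume}[Bounded noise coefficients]\label{A2}
We have $|f(\bz)|\le K\jb{\bz}$ and $|g|+|\sigma|\le K$. For some $\theta\in(0,1)$,
\begin{align*}
|f(\bz)-f(\tilde\bz)|&\le K(\jb\bz+\jb{\tilde\bz})^{2\theta}|\bz-\tilde\bz|,\\
|g(\bz)-g(\tilde\bz)|+|\sigma(\bz)-\sigma(\tilde\bz)|&\le K(\jb\bz+\jb{\tilde\bz})^{\theta}|\bz-\tilde\bz| .
\end{align*}
The initial law satisfies $\int\exp(|z|^{\rho_0})\,d\mu_0<\infty$ for some $\rho_0>2\theta$.
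\end{assume}

The notions of solution are specified in Section \ref{sec-ito}.

\begin{theorem}\label{thm1}
For every $\cF_0$-measurable $Z_0$ with law $\mu_0$, equation \eqref{mkv} has a unique solution $Z$. The measure $\mu=\cL(Z|\cF^\beta_T)\in\cP_2(\cC)$ is a measurable function of $\beta$, determined by $\mu_0$. Its time marginals solve \eqref{spde}. Every solution of \eqref{spde} with the same $\mu_0$ and the same $\beta$ is indistinguishable from $(\mu_t)$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $p\ge2$ and $\mu_0\in\cP_p(\R^D)$. Let the initial data of \eqref{particles} be deterministic, or more generally $\cF_0$-measurable, with $\E\,W_p^p(\mu^N_0,\mu_0)\to0$. Then
\[
\mu^N\to\mu\quad\text{in }L^p(\Omega;\cP_p(\cC)).
\]
\end{theorem}

\begin{theorem}\label{thm3}
Let the initial data $Z^{i,N}_0=\bar Z^i_0$ be $\cF_0$-measurable and i.i.d.\ with law $\mu_0$. Let $\bar Z^i$ solve \eqref{mkv} with data $(\bar Z^i_0,\beta,B^i)$.
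\begin{enumerate}
\item[(i)] For every $L\ge1$ there are stopping times $\tau^N_L\le T$ such that
\[
\Pb(\tau^N_L<T)\le\frac C{L^2},\qquad\E\sup_{t\le\tau^N_L}|Z^{i,N}_t-\bar Z^i_t|^2\le\frac{C_L}N ,
\]
with constants independent of $N$. In particular, the sequence $\sqrt N\,\|Z^{1,N}-\bar Z^1\|_\infty$ is tight.
\item[(ii)] If $p\ge2$ and $\mu_0\in\cP_p$, then $Z^{i,N}\to\bar Z^i$ in $L^p(\Omega;\cC)$. For $\varphi_1,\dots,\varphi_n\in C_b(\cC)$,
\[
\E\Big[\prod_{i=1}^n\varphi_i(Z^{i,N})\,\Big|\,\cF^\beta_T\Big]\to\prod_{i=1}^n\int\varphi_i\,d\mu\quad\text{in }L^1(\Omega).
\]
\item[(iii)] If there is no common noise ($g=0$) and $\mu_0\in\cP_4$, then $\E\|Z^{i,N}-\bar Z^i\|_\infty^2\le C/N$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{coro}
Under \eqref{weight} and \eqref{field}, Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} apply to the Cucker-Smale system \eqref{cs}, for every $\mu_0\in\cP_2(\R^{2d})$.
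\end{corollary}

Corollary \ref{coro} is the main result. It turns the subsequential limit in law of \cite[Theorem 1]{R} into a strong limit of the whole sequence. For weights satisfying \eqref{weight}, it also replaces the exponential moments of \cite{BCC,HW1} by a second moment. Assumptions 3--5 of \cite{R} and compact support imply our Assumption \ref{A2} for the It\^o system studied there. Our theorems therefore contain \cite[Theorems 2 and 3]{R} as well. In that setting they add individual noise, non-compact data, a rate, and uniqueness among all solutions with finite second moments.

\begin{remark}[Optimality]
Take $\psi\equiv1$, no noise, and integrable initial velocities. Then
\[
V^{i,N}_t-\bar V^i_t=(1-e^{-t})\Big(\frac1N\sum_j\bar V^j_0-\E\bar V^1_0\Big).
\]
Hence the rate $N^{-1/2}$ cannot be improved. By the converse of the central limit theorem, the tightness in (i) fails if the initial velocity has infinite variance.
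\end{remark}

\begin{remark}[Limitations]
We do not know whether \eqref{csspde} has a unique solution for all bounded Lipschitz weights, for instance periodic ones. Such weights are allowed in \cite[Theorem 1]{R} and, without noise, in \cite{HW1}. With common noise, our rate holds up to the stopping times $\tau^N_L$; we do not claim it in mean square on all of $[0,T]$.
\end{remark}

\subsection{It\^o form.}\label{sec-ito}

The positions in \eqref{cs} have finite variation, so only the velocities contribute to the Stratonovich corrections. Writing $A^i=A_{\phi_k}[\mu^N_t](Z^{i,N}_t)$, we have
\[
d[A^i,\beta^k]_t=\frac1N\sum_j\phi_k(X^{i,N}_t-X^{j,N}_t)(A^j-A^i)\,dt .
\]
The noise in the weight thus adds to the drift of the velocity the kernel
\begin{equation}\label{corr}
\frac12\sum_k\phi_k(x-x_1)\Big[\phi_k(x_1-x_2)(v_2-v_1)-\phi_k(x-x_2)(v_2-v)\Big].
\end{equation}
Each field $e\in\{e_l,\sigma_l\}$ adds $\frac12(\nabla_ve)e$. After including the $\hat\beta^l$ in $\beta$, system \eqref{cs} has the form \eqref{particles}. As in \cite{R}, equation \eqref{csspde} is understood as the corresponding equation \eqref{spde}.

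We set $M(\nu)=(\int\jb z^2d\nu)^{1/2}$ and $\nu(\varphi)=\int\varphi\,d\nu$. A \emph{flow} is an adapted process with continuous paths in $\cP_2(\R^D)$.

\begin{define}
A solution of \eqref{mkv} is a continuous process $Z$, adapted to the completed filtration generated by $(Z_0,\beta,B)$, which satisfies \eqref{mkv} and $\E\|Z\|_\infty^2<\infty$.
\end{define}

The time marginals of $\cL(Z|\cF^\beta_T)$ then form an $(\cF^\beta_t)$-adapted flow. Let $\mathcal A[\nu]\varphi=F[\nu]\cdot\nabla\varphi+\frac12(GG^T+\Sigma\Sigma^T)[\nu]:\nabla^2\varphi$, and consider the linear equation
\begin{equation}\label{linear}
\mu_t(\varphi)=\mu_0(\varphi)+\int_0^t\mu_s(\mathcal A[\nu_s]\varphi)\,ds+\int_0^t\mu_s(\nabla\varphi^TG[\nu_s])\,d\beta_s,\qquad\varphi\in C_c^\infty(\R^D).
\end{equation}

\begin{define}
A solution of \eqref{spde} is a weakly continuous process of probability measures, adapted to some filtration for which $\beta$ is a Brownian motion, such that $\sup_{t\le T}M(\mu_t)<\infty$ a.s.\ and \eqref{linear} holds with $\nu=\mu$.
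\end{define}

\section{Stability of the stochastic characteristics}

\subsection{Properties of the coefficients.}

\begin{proof}[Proof of Corollary \ref{coro}]
We check Assumption \ref{A1}. A weight satisfying \eqref{weight} obeys
\[
|\phi(x)-\phi(\tilde x)|\le4K\,|x-\tilde x|/\jb x .
\]
Indeed, if $|x-\tilde x|\le\jb x/2$, then $\jb\cdot\ge\jb x/2$ on the segment $[x,\tilde x]$; otherwise we use $|\phi|\le K$. Since $\jb x\le\sqrt2\jb{x-x_j}\jb{x_j}$, it follows that
\begin{equation}\label{peetre}
|\phi(x-x_j)-\phi(\tilde x-\tilde x_j)|\le C\frac{\jb{x_j}}{\jb x}\big(|x-\tilde x|+|x_j-\tilde x_j|\big),\qquad j=1,2 .
\end{equation}
By \eqref{corr} and \eqref{field}, each column of $k$ is the sum of a bounded Lipschitz function and of $\chi v+\chi_1v_1+\chi_2v_2$. Here $\chi,\chi_1,\chi_2$ are bounded Lipschitz scalar functions of $(x,x_1,x_2)$, and $\chi$ is a linear combination of constants and of products of factors $\phi(x-x_j)$. This gives \eqref{K1}. For \eqref{K2}, write
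\[
\chi v-\tilde\chi\tilde v=(\chi-\tilde\chi)v+\tilde\chi(v-\tilde v)
\]
and apply \eqref{peetre} to the first term. Split $\chi_jv_j-\tilde\chi_j\tilde v_j$ in the same way, and use that $\chi_j$ is Lipschitz and $\jb z\ge\jb x$.
\end{proof}

To treat the two assumptions together, we put
\[
\begin{array}{lll}
\Lambda(z)=\jb z/\jb x,&\Psi(z)=\jb z&\text{under Assumption \ref{A1}},\\[2pt]
\Lambda(z)=\jb z^2,&\Psi(z)=\exp(\jb z^\rho)&\text{under Assumption \ref{A2}},
\end{array}
\]
where $\rho$ is fixed with $2\theta<\rho<\min(\rho_0,2)$. Let $M_\Psi(\nu)=(\int\Psi^2d\nu)^{1/2}$, so that $M\le CM_\Psi$. Constants $C$ may depend on $T$, $\mu_0$, the dimensions and the constants in the assumptions. Constants $C_L$ may also depend on $L$. None of them depends on $N$.

\begin{lemma}\label{coef}
We have
\begin{equation}\label{growth}
|H[\nu](z)|\le C(\jb z+M(\nu)),\qquad|h(z,z_1,z_2)-h(z,0,0)|\le C\Lambda(z)(\jb{z_1}+\jb{z_2}).
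\end{equation}
Let $M_\Psi(\nu)\le L$ and $\tilde\nu\in\cP_2$. Under Assumption \ref{A1}, the last $d$ rows $k[\nu]$ of $H[\nu]$ satisfy
\begin{gather}
|k[\nu](z)|\le C_L\jb v,\qquad|x^Tk[\nu](z)|\le C_L(|x\cdot v|+\jb z),\label{radial}\\
|k[\nu](z)-k[\tilde\nu](\tilde z)|\le C_L\big(|v-\tilde v|+\Lambda(z)|x-\tilde x|+\Lambda(z)W_2(\nu,\tilde\nu)\big).\label{lip1}
\end{gather}
Under Assumption \ref{A2},
\begin{equation}\label{lip2}
|F[\nu](z)-F[\tilde\nu](\tilde z)|\le C_L\jb z^{2\theta}\big(|z-\tilde z|+W_2(\nu,\tilde\nu)\big),
\end{equation}
and the same holds for $(G,\Sigma)$ with $\theta$ in place of $2\theta$.
\end{lemma}

\begin{proof}
The first bound in \eqref{growth} is immediate. The second is \eqref{K2} with reference point $(z,0,0)$ under Assumption \ref{A1}, and follows from linear growth under Assumption \ref{A2}. The bounds \eqref{radial} follow from \eqref{K1}. For \eqref{lip1}, integrate \eqref{K2} against $\pi\otimes\pi$, where $\pi$ is an optimal coupling of $\nu$ and $\tilde\nu$, and use the Cauchy-Schwarz inequality.

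Under Assumption \ref{A2}, the Lipschitz constants can be made to depend on $\bz$ only. If $|\bz-\tilde\bz|\le\jb\bz$, then $\jb{\tilde\bz}\le2\jb\bz$. Otherwise, linear growth gives $|h(\bz)-h(\tilde\bz)|\le C|\bz-\tilde\bz|$. Hence
\[
|f(\bz)-f(\tilde\bz)|\le C\jb z^{2\theta}(\jb{z_1}+\jb{z_2})^2|\bz-\tilde\bz| ,
\]
and likewise for $(g,\sigma)$ with $\theta$. Integrate against $\pi\otimes\pi$ and use $\int\jb z^4d\nu\le CL^2$.
\end{proof}

The bounds \eqref{lip1} and \eqref{lip2} involve neither the size of $\tilde z$ nor the moments of $\tilde\nu$. This is why only the limiting solution will need controlled tails.

\subsection{Estimates for the particle system.}

Given a flow $\nu$, we call \emph{characteristic of $\nu$} a solution of
\[
dZ_t=F[\nu_t](Z_t)\,dt+(G,\Sigma)[\nu_t](Z_t)\,d\bB_t,\qquad\bB=(\beta,B).
\]
The coefficients are locally Lipschitz in $z$ and have linear growth, with constants controlled by $\sup_tM(\nu_t)$. Characteristics therefore exist and are pathwise unique. For the same reason \eqref{particles} is well posed. Each $Z^{i,N}$ is a characteristic of $\mu^N$, with $B=B^i$.

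\begin{lemma}[Moments]\label{moments}
Let $q\ge2$.
\begin{enumerate}
\item[(a)] A characteristic of $\nu$ satisfies $\E[\|Z\|_\infty^q|\cF_0]\le C_q\big(\jb{Z_0}^q+\E[\sup_tM(\nu_t)^q|\cF_0]\big)$.
\item[(b)] The particles satisfy $\E[\|Z^{i,N}\|_\infty^q|\cF_0]\le C_q\big(\jb{Z^{i,N}_0}^q+M(\mu^N_0)^q\big)$.
\item[(c)] Let $\mu$ be a weakly continuous adapted solution of \eqref{linear} with $\sup_tM(\mu_t)<\infty$ a.s., where $\nu$ is progressive and $M(\nu_t)\le\sup_{s\le t}M(\mu_s)$. Then $\mu$ is a flow and $\E\sup_tM(\mu_t)^q\le C_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{growth}, the Burkholder-Davis-Gundy inequality and Gr\"onwall's lemma. Let $U_t=M(\mu^N_t)^2$ in case (b) and $U_t=M(\mu_t)^2$ in case (c), and let $U^*_t=\sup_{s\le t}U_s$. We claim that $U$ is a continuous semimartingale with
\[
dU_t=a_t\,dt+d\mathcal M_t,\qquad|a_t|\le CU^*_t,\qquad d[\mathcal M]_t\le C(U^*_t)^2dt .
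\]
In case (b), this is It\^o's formula together with \eqref{growth}. In case (c), take $\varphi(z)=\jb z^2\chi(z/R)$ in \eqref{linear}, with a smooth cutoff $\chi$. Since $|\nabla\varphi|\le C\jb z$ and $|\nabla^2\varphi|\le C$, the integrands are bounded by $CU^*_t$. As $R\to\infty$, the left side converges for every $t$, and the right side converges uniformly in probability by dominated convergence. This proves the claim. Continuity of $U$ upgrades weak continuity to $W_2$-continuity.

After localization, the Burkholder-Davis-Gundy and Gr\"onwall inequalities give $\E[(U^*_T)^{q}|\cF_0]\le C_qU_0^{q}$. This yields (c) and, combined with (a), it yields (b).
\end{proof}

We shall combine these conditional bounds with the following observation. If $Y\ge0$ and $\E[Y^2|\cF_0]\le U^2$ for an $\cF_0$-measurable $U\ge0$, then for every event $A$ and every $R>0$,
\begin{equation}\label{ui}
\E[Y\one_A]\le\E[U\one_{U>R}]+R\,\Pb(A)^{1/2}.
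\end{equation}
A family of such variables $Y$ is thus uniformly integrable whenever the corresponding $U$ are.

\subsection{Estimates for the stochastic characteristics.}

The next estimate is the heart of the paper. The unbounded Lipschitz constant of the coefficients does not appear in it. Its only trace is the weight $\Psi^2$, which is quadratic under Assumption \ref{A1}.

\begin{proposition}[Weighted stability]\label{key}
Let $\nu,\nu',\tilde\nu$ be flows. Let $Z$ and $\tilde Z$ be characteristics of $\nu$ and $\tilde\nu$, driven by the same $\bB$. Let $\tau\le T$ be a stopping time such that $M_\Psi(\nu_t)\le L$ and $M_\Psi(\nu'_t)\le L$ for $t<\tau$. Set $\zeta=Z-\tilde Z$ and
\[
\varepsilon_t=W_2(\nu'_t,\tilde\nu_t)+\frac{|H[\nu_t](Z_t)-H[\nu'_t](Z_t)|}{\Lambda(Z_t)} .
\]
Then
\[
\E\Big[\sup_{t\le\tau}|\zeta_t|^2\,\Big|\,\cF_0\Big]\le C_L\Psi(Z_0)^2|\zeta_0|^2+C_L\,\E\Big[\int_0^\tau\Psi(Z_t)^2\varepsilon_t^2\,dt\,\Big|\,\cF_0\Big].
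\]
\end{proposition}

\begin{proof}
All computations take place on $[0,\tau)$. We write $r=\jb{Z_t}$ and $\Delta_t=H[\nu_t](Z_t)-H[\tilde\nu_t](\tilde Z_t)$.

\medskip
\emph{Step 1: reduction.} We shall construct an It\^o process $Q\ge0$ with $Q_0\le C_L\Psi(Z_0)^2|\zeta_0|^2$, whose drift is at most
\begin{equation}\label{goal}
C_L\big(Q_t+\Psi(Z_t)^2\varepsilon_t^2\big)-c_L|\Delta_t|^2,\qquad c_L>0 .
\end{equation}
This is enough. Apply It\^o's formula to $e^{-C_Lt}Q_t$, localize the martingale part, take conditional expectations and remove the localization by monotone convergence. This bounds $\E[\int_0^\tau|\Delta_t|^2dt\,|\,\cF_0]$ by the right side of the desired inequality. The columns of $\Delta$ are the drift and diffusion coefficients of $\zeta$, so Doob's inequality concludes.

\medskip
\emph{Step 2: adapted variables under Assumption \ref{A1}.} Write $Z=(X,V)$ and $\zeta=(\xi,\eta)$. Define
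\[
s=\frac{X\cdot V}{r},\qquad u=\frac{\jb V^2}{r},\qquad\ell=1+\frac u{\jb s},\qquad y=\operatorname{arsinh}s,\qquad\omega=\tanh y .
\]
We have $\cosh y=\jb s\le\jb X\le r$ and $u\le r$. Moreover,
\begin{equation}\label{ell}
\ell\,\jb s\le2r,\qquad\Lambda(Z)\le2\ell .
\end{equation}
For the second inequality: if $\jb V\le\jb X$, then $\Lambda\le\sqrt2$; otherwise $u\ge r/2$, so that $\Lambda=r/\jb X\le2u/\jb s$.

Let $O(1)$ stand for a progressive process bounded by $C_L$. We write $dU\equiv a\,dt$ when
\[
dU=(a+O(1))\,dt+O(1)\,d\bB .
\]
By It\^o's formula, this relation obeys the ordinary chain rule under functions with bounded first and second derivatives.

The first bound in \eqref{radial} gives $d\log r\equiv0$ and $d\log\jb V\equiv0$, hence $d\log u\equiv0$. The second gives
\[
d(X\cdot V)=\big(|V|^2+O(1)\,r\jb s\big)\,dt+O(1)\,r\jb s\,d\bB .
\]
Since $d(1/r)=r^{-1}(O(1)\,dt+O(1)\,d\bB)$ and $|V|^2/r=u-1/r$, the product rule yields
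\[
ds=\big(u+O(1)\jb s\big)\,dt+O(1)\jb s\,d\bB .
\]
The first two derivatives of $\operatorname{arsinh}$ are $\jb s^{-1}$ and $-s\jb s^{-3}$. Therefore
\begin{equation}\label{dy}
dy\equiv\ell\,dt .
\end{equation}
Next, $\log\ell=\Phi(\log u-\log\cosh y)$ with $\Phi(\lambda)=\log(1+e^\lambda)$, and $\Phi'=1-1/\ell$ at this point. Also, the derivative of $\log(1+e^{-2y})$ is $-(1-\omega)$. The chain rule gives
\begin{equation}\label{dl}
d\log\ell\equiv-\omega\ell\,dt,\qquad d\log(1+e^{-2y})\equiv-(1-\omega)\ell\,dt .
\end{equation}
Finally, let $\Gamma=\omega\,\ell^{-1/3}$, so that $|\Gamma|\le1$. This is a function of $(y,\log\ell)\in\R\times[0,\infty)$ with bounded derivatives. By \eqref{dy} and \eqref{dl},
\begin{equation}\label{dG}
d\Gamma\equiv\Big((1-\omega^2)+\frac{\omega^2}3\Big)\ell^{2/3}\,dt ,
\end{equation}
and the factor in parentheses is at least $1/3$.

\medskip
\emph{Step 3: the quadratic form under Assumption \ref{A1}.} For a constant $\gamma>0$ to be chosen, set
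\[
w_2=e^{-\gamma\Gamma}(1+e^{-2y}),\qquad w_1=\ell^{4/3}w_2,\qquad Q=w_1|\xi|^2+w_2|\eta|^2 .
\]
Since $1+e^{-2y}\le4\cosh^2y$, we get from \eqref{ell}
\begin{equation}\label{size}
e^{-\gamma}\le w_2\le w_1\le\ell^2w_2\le16e^\gamma r^2 .
\end{equation}
In particular $Q_0\le16e^\gamma\jb{Z_0}^2|\zeta_0|^2$.

By \eqref{dl}, the terms of order $\ell$ in the drifts of $\log w_2$ and $\log w_1$ are $-(1-\omega)\ell$ and $-(1+\omega/3)\ell$. Both are nonpositive. Together with \eqref{dG}, this shows that for $j=1,2$,
\[
dw_j=w_j(a_j\,dt+b_j\,d\bB),\qquad a_j\le-\frac\gamma3\ell^{2/3}+C_{L,\gamma},\qquad|b_j|\le C_{L,\gamma}.
\]

We have $d\xi=\eta\,dt$, and the coefficients of $\eta$ are the last $d$ rows $\Delta^v$ of $\Delta$. Insert $k[\nu'_t](Z_t)$ in $\Delta^v$ and use \eqref{lip1} and \eqref{ell}. This gives $|\Delta^v|\le\kappa(|\eta|+\ell|\xi|+\ell\varepsilon)$, where $\kappa$ depends on $L$ but not on $\gamma$. Since $\ell^2w_2=\ell^{2/3}w_1$,
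\begin{equation}\label{Dv}
w_2|\Delta^v|^2\le3\kappa^2\big(\ell^{2/3}Q+\ell^2w_2\,\varepsilon^2\big).
\end{equation}
The transport term has the same order:
\[
2w_1|\xi||\eta|\le\ell^{2/3}w_2\big(\ell^{4/3}|\xi|^2+|\eta|^2\big)=\ell^{2/3}Q .
\]
The drift of $w_2|\eta|^2$ contains three more terms, coming from the drift of $\eta$, its quadratic variation and its covariation with $w_2$. Their sum is at most
\[
2w_2|\eta||\Delta^v|+w_2|\Delta^v|^2+2w_2|b_2||\eta||\Delta^v|\le C_{L,\gamma}Q+2w_2|\Delta^v|^2 .
\]
By \eqref{size} and \eqref{Dv}, the drift of $Q$ is therefore at most
\[
\Big(-\frac\gamma3+1+6\kappa^2\Big)\ell^{2/3}Q+C_{L,\gamma}\big(Q+r^2\varepsilon^2\big).
\]
Choose $\gamma=6+18\kappa^2$, so that the first term is $-\ell^{2/3}Q$. Using \eqref{size} and \eqref{Dv} again,
\[
|\Delta|^2=|\eta|^2+|\Delta^v|^2\le C_L\big(\ell^{2/3}Q+r^2\varepsilon^2\big).
\]
This proves \eqref{goal}.

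\medskip
\emph{Step 4: the quadratic form under Assumption \ref{A2}.} Let $\Delta^0$ be the drift column of $\Delta$, and $\Delta^1$ the remaining columns. By \eqref{lip2},
\[
|\Delta^0|\le C_L(r^{2\theta}|\zeta|+r^2\varepsilon),\qquad|\Delta^1|\le C_L(r^\theta|\zeta|+r^2\varepsilon).
\]
Set $\alpha=e^{-\gamma t}$, $w=\exp(\alpha r^\rho)$ and $Q=w|\zeta|^2$. The noise coefficients are bounded, so $d(r^\rho)=O(1)r^\rho dt+O(1)r^{\rho-1}d\bB$. Since $\alpha^2r^{2\rho-2}\le\alpha r^\rho$, we obtain
\[
dw=w(a\,dt+b\,d\bB),\qquad a\le(C_L-\gamma)\alpha r^\rho,\qquad|b|^2\le C_L\alpha r^\rho ,
\]
with $C_L$ independent of $\gamma$. The drift of $Q$ is at most
\[
w\big((a+|b|^2)|\zeta|^2+2|\zeta||\Delta^0|+2|\Delta^1|^2\big)\le\big((C_L-\gamma)\alpha r^\rho+C_Lr^{2\theta}\big)Q+C_Lwr^4\varepsilon^2 .
\]
Take $\gamma=C_L+1$. As $\rho>2\theta$ and $\alpha\ge e^{-\gamma T}$, the coefficient of $Q$ is bounded above. Finally, $r^4\le C_Lw$ and $wr^4\le C\Psi(Z)^2$, so that $|\Delta|^2\le C_L(Q+\Psi(Z)^2\varepsilon^2)$. This proves \eqref{goal}, and $Q_0\le\Psi(Z_0)^2|\zeta_0|^2$ is clear.
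\end{proof}

\section{Well-posedness of the limiting equation}

\subsection{A comparison estimate.}

\begin{proposition}\label{comparison}
Let $Z,\tilde Z\in L^2(\Omega;\cC)$ be characteristics of $\nu,\tilde\nu$, driven by the same $\bB$. Let $\tau\le T$ be a stopping time. Suppose that $\nu$, $\tilde\nu$ and $\tau$ are measurable with respect to a $\sigma$-field $\cG$, and that on $\{t<\tau\}$
\[
M_\Psi(\nu_t)\le L,\qquad\E[\Psi(Z_t)^2|\cG]\le L^2,\qquad W_2^2(\nu_t,\tilde\nu_t)\le3\,\E[|Z_t-\tilde Z_t|^2|\cG]+\varrho_t ,
\]
where $\varrho\ge0$. Then
\[
\E\sup_{t\le\tau}|Z_t-\tilde Z_t|^2\le C_L\Big(\E\big[\Psi(Z_0)^2|Z_0-\tilde Z_0|^2\big]+\E\int_0^T\varrho_t\,dt\Big).
\]
\end{proposition}

\begin{proof}
Apply Proposition \ref{key} with $\nu'=\nu$ and the stopping time $t\wedge\tau$. Then $\varepsilon_s=W_2(\nu_s,\tilde\nu_s)$ is $\cG$-measurable, so
\[
\E[\one_{s<\tau}\Psi(Z_s)^2\varepsilon_s^2]\le L^2\,\E[\one_{s<\tau}\varepsilon_s^2]\le3L^2\,\E[\one_{s<\tau}|\zeta_s|^2]+L^2\,\E\varrho_s .
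\]
We conclude by Gr\"onwall's lemma, applied to the bounded function $t\mapsto\E\sup_{s\le t\wedge\tau}|\zeta_s|^2$.
\end{proof}

\subsection{Construction of the solution.}

For $\delta\ge0$, call \emph{$\delta$-solution} a process defined like a solution of \eqref{mkv}, except that the coefficients are evaluated at $\nu_t=\mu_{(t-\delta)_+}$. For $\delta>0$ there is exactly one, denoted by $Z^\delta$, with conditional law $\mu^\delta$. It is built successively on intervals of length $\delta$, using Lemma \ref{moments}(a).

\begin{lemma}\label{apriori}
The conditional law of a $\delta$-solution satisfies \eqref{linear}. Uniformly in $\delta\ge0$, for $q\ge2$,
\[
\E[\|Z\|_\infty^q|\cF_0]\le C_q\jb{Z_0}^q,\qquad\E|Z_t-Z_s|^2\le C|t-s|,\qquad\E\sup_t\Psi(Z_t)^2\le C .
\]
If $\mu_0\in\cP_4$, then also $\E\sup_t\Psi(Z_t)^4\le C$.
\end{lemma}

\begin{proof}
Equation \eqref{linear} follows by applying It\^o's formula to $\varphi(Z_t)$ and conditioning on $\cF^\beta_T$; see \cite[Proposition 1.2]{LSZ}. Lemma \ref{moments}(c) then bounds every moment of $\sup_tM(\nu_t)$. This variable is independent of $\cF_0$, so Lemma \ref{moments}(a) gives the first estimate. The second follows from \eqref{growth}. Under Assumption \ref{A1}, the claims on $\Psi$ follow from the first estimate.

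Under Assumption \ref{A2}, let $Y$ be the supremum of the norm of the martingale part of $Z$. Its integrand is bounded, so $\E e^{cY^2}\le C$ for some $c>0$. By Jensen's inequality the same holds for $\bar Y=\E[Y^2|\cF^\beta_T]^{1/2}$. Put $S_t=\sup_{s\le t}\jb{Z_s}$ and $\bar S_t=\E[S_t^2|\cF^\beta_T]^{1/2}$. Then $M(\nu_t)\le\bar S_t$, and
\[
S_t\le\jb{Z_0}+C\int_0^t(S_s+\bar S_s)\,ds+Y .
\]
Taking conditional $L^2$ norms and applying Gr\"onwall's lemma gives $\bar S_T\le C(1+\bar Y)$. A second application gives $S_T\le C(\jb{Z_0}+Y+\bar Y)$. Since $\rho<\min(\rho_0,2)$, all the moments of $\exp(S_T^\rho)$ are bounded.
\end{proof}

For a $\delta$-solution with conditional law $\mu$, define the $(\cF^\beta_t)$-stopping time
\[
\tau_L=\inf\{t:\ M_\Psi(\mu_t)\ge L\}\wedge T .
\]
Since $\sup_tM_\Psi(\mu_t)^2\le\E[\sup_t\Psi(Z_t)^2|\cF^\beta_T]$, Lemma \ref{apriori} gives $\Pb(\tau_L<T)\le C/L^2$.

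\begin{proof}[Proof of Theorem \ref{thm1}, first part]
Apply Proposition \ref{comparison} to $Z^\delta$ and $Z^{\delta'}$, with $\cG=\cF^\beta_T$ and the stopping time $\tau_L$ of $Z^\delta$. By the triangle inequality we may take
\[
\varrho_t=3W_2^2(\mu^\delta_{(t-\delta)_+},\mu^\delta_t)+3W_2^2(\mu^{\delta'}_{(t-\delta')_+},\mu^{\delta'}_t),\qquad\E\varrho_t\le C(\delta+\delta').
\]
Hence, for every $\epsilon>0$,
\[
\Pb(\|Z^\delta-Z^{\delta'}\|_\infty>\epsilon)\le\frac C{L^2}+\frac{C_L(\delta+\delta')}{\epsilon^2}.
\]
So $Z^\delta$ is Cauchy in probability as $\delta\to0$. The variables $\|Z^\delta\|_\infty^2$ are uniformly integrable, by Lemma \ref{apriori} with $q=4$ and by \eqref{ui}. Thus $Z^\delta$ converges in $L^2(\Omega;\cC)$ to some $Z$.

Let $\mu=\cL(Z|\cF^\beta_T)$. Then $\E\,W_2^2(\mu^\delta,\mu)\to0$, and therefore $\sup_tW_2(\mu^\delta_{(t-\delta)_+},\mu_t)\to0$ in probability. By Fatou's lemma, $\sup_tM_\Psi(\mu_t)<\infty$ a.s. Lemma \ref{coef}, with $(\mu_t,Z_t)$ as reference point, shows that the coefficients converge uniformly in $t$, in probability. Hence $Z$ solves \eqref{mkv}, and $(\mu_t)$ solves \eqref{spde} by Lemma \ref{apriori}.

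Two solutions with the same $Z_0$ agree up to $\tau_L$, by Proposition \ref{comparison} with $\varrho=0$. Letting $L\to\infty$ gives uniqueness. Finally, the construction provides a measurable map $\mathsf S$, depending only on $\mu_0$ and the coefficients, such that $Z=\mathsf S(Z_0,\beta,B)$. In particular $\mu$ is a measurable function of $\beta$.
\end{proof}

\begin{remark}
Proposition \ref{comparison} also gives stability. Let $\tilde\mu$ be the solution issued from another admissible initial law, and let $\pi$ be any coupling of $\mu_0$ and $\tilde\mu_0$. Then
\[
\E\sup_{t\le\tau_L}W_2^2(\mu_t,\tilde\mu_t)\le C_L\int\Psi(z)^2|z-\tilde z|^2\,d\pi .
\]
Under Assumption \ref{A1}, without common noise and for data in $\cP_4$, we obtain the Lipschitz bound $\sup_tW_2(\mu_t,\tilde\mu_t)\le C\,W_4(\mu_0,\tilde\mu_0)$.
\end{remark}

\subsection{Uniqueness for the SPDE.}

We use the superposition principle of Lacker, Shkolnikov and Zhang.

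\begin{proposition}[{\cite[Theorem 1.3]{LSZ}}]\label{superposition}
Let $\beta$ be an $\R^D$-valued Brownian motion for a filtration $(\cG_t)$, with $\cG_T$ countably generated. Let $b,c,\varsigma$ be $(\cG_t)$-progressive random fields on $\R^D$, with values in $\R^D$, $\R^{D\times D}$ and the nonnegative symmetric matrices respectively. Put $a=cc^T+\varsigma^2$. Let $(m_t)$ be a weakly continuous adapted process of probability measures such that, for $\varphi\in C_c^\infty$,
\[
dm_t(\varphi)=m_t\big(b\cdot\nabla\varphi+\tfrac12a:\nabla^2\varphi\big)\,dt+m_t(\nabla\varphi^Tc)\,d\beta_t ,
\]
and such that $\E\int_0^Tm_t(|b|^p+|a|^p)\,dt<\infty$ for some $p>1$.

Then there is an extension of the filtered space on which $\beta$ remains a Brownian motion, and which carries a Brownian motion $B'$ independent of $\cG_T$ and a continuous adapted process $Y$ with
\[
dY_t=b(t,Y_t)\,dt+c(t,Y_t)\,d\beta_t+\varsigma(t,Y_t)\,dB'_t,\qquad m_t=\cL(Y_t|\cG_T).
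\]
Moreover, $\cF^Y_t$ is conditionally independent of $\cF^{B'}_T\vee\cG_T$ given $\cF^{B'}_t\vee\cG_t$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm1}, second part]
Let $\tilde\mu$ solve \eqref{spde} with initial value $\mu_0$. By Lemma \ref{moments}(c), it is a flow and $\sup_tM(\tilde\mu_t)$ has moments of all orders. Let $(\cG_t)$ be the filtration generated by $(\beta,\tilde\mu)$. In applying Proposition \ref{superposition}, we may assume that the state and the two noises have the same dimension. It suffices to pad the state and the coefficients with zeros, and $\beta$ with independent coordinates.

A direct application would require more than two moments in $z$, so we first change variables. The map $\Theta(z)=z\jb z^{-1/2}$ is a smooth diffeomorphism of $\R^D$, with $|\nabla\Theta|\le C\jb z^{-1/2}$ and $|\nabla^2\Theta|\le C\jb z^{-3/2}$. Test \eqref{linear} with $\varphi\circ\Theta$. We find that the image $m_t$ of $\tilde\mu_t$ under $\Theta$ solves the equation of Proposition \ref{superposition}, with coefficients given at the point $\Theta(z)$ by
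\[
b=\mathcal A[\tilde\mu_t]\Theta(z),\qquad c=\nabla\Theta(z)\,G[\tilde\mu_t](z),\qquad\varsigma=(\Sigma'\Sigma'^T)^{1/2},\quad\text{where }\Sigma'=\nabla\Theta(z)\,\Sigma[\tilde\mu_t](z).
\]
By \eqref{growth}, $|b|+|a|\le C(\jb z+M(\tilde\mu_t)^2)$. The integrability condition thus holds with $p=2$, and we obtain $Y$ and $B'$.

Take a measurable polar decomposition $\Sigma'=\varsigma O$, with $O$ orthogonal, and set $dB_t=O(t,Y_t)^TdB'_t$. Then $(\beta,B)$ is a Brownian motion and $\varsigma\,dB'=\Sigma'dB$. By It\^o's formula, $\tilde Z=\Theta^{-1}(Y)$ is a characteristic of $\tilde\mu$ driven by $(\beta,B)$, and $\tilde\mu_t=\cL(\tilde Z_t|\cG_T)$. Lemma \ref{moments}(a) gives $\tilde Z\in L^2(\Omega;\cC)$.

The conditional independence in Proposition \ref{superposition}, together with the independence of $B'$ and $\cG_T$, shows that $B'$ is a Brownian motion for the filtration $\cF^Y_t\vee\cF^{B'}_t\vee\cG_T$. So is $B$, by L\'evy's theorem. Hence $B$ is independent of $\sigma(\tilde Z_0)\vee\cG_T$. Also, $\tilde Z_0$ is independent of $\cG_T$, because its conditional law is the deterministic measure $\mu_0$.

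Consequently $Z=\mathsf S(\tilde Z_0,\beta,B)$ satisfies $\cL(Z|\cG_T)=\mu$, and
\[
W_2^2(\mu_t,\tilde\mu_t)\le\E[|Z_t-\tilde Z_t|^2|\cG_T].
\]
Proposition \ref{comparison}, with $\cG=\cG_T$ and $\varrho=0$, gives $Z=\tilde Z$ up to $\tau_L$. Letting $L\to\infty$, we obtain $\tilde\mu_t=\mu_t$ a.s.\ for each $t$, and then for all $t$ by continuity.
\end{proof}

\section{Strong mean-field convergence}

\subsection{Coupling with independent copies.}

Let $\bar Z^i_0$ be i.i.d.\ $\cF_0$-measurable variables with law $\mu_0$. Put $\bar Z^i=\mathsf S(\bar Z^i_0,\beta,B^i)$ and $\bar\mu^N=\frac1N\sum_i\delta_{\bar Z^i}$. Given $\cF^\beta_T$, the $\bar Z^i$ are i.i.d.\ with law $\mu$. Define
\[
\tau=\tau^N_L=\inf\big\{t:\ \max(M_\Psi(\mu_t),M_\Psi(\bar\mu^N_t))\ge L\big\}\wedge T .
\]
Lemma \ref{apriori} and Markov's inequality give
\begin{equation}\label{tau}
\Pb(\tau^N_L<T)\le C/L^2 .
\end{equation}

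\begin{lemma}[Sampling error]\label{sampling}
Let $e^i_t=|H[\mu_t](\bar Z^i_t)-H[\bar\mu^N_t](\bar Z^i_t)|/\Lambda(\bar Z^i_t)$. Then
\[
\E\big[\one_{t<\tau}\Psi(\bar Z^i_t)^2(e^i_t)^2\big]\le C_L/N .
\]
\end{lemma}

\begin{proof}
Fix $i$ and $t$. We have $e^i_t=|N^{-2}\sum_{j,k}u_{jk}|$, where
\[
u_{jk}=\frac{h(\bar Z^i_t,\bar Z^j_t,\bar Z^k_t)-H[\mu_t](\bar Z^i_t)}{\Lambda(\bar Z^i_t)} .
\]
Subtracting $h(\bar Z^i_t,0,0)$ from both terms and using \eqref{growth}, we get
\[
|u_{jk}|\le C\big(\jb{\bar Z^j_t}+\jb{\bar Z^k_t}+M(\mu_t)\big).
\]
The terms with $j=i$ or $k=i$ contribute to $e^i_t$ at most $CN^{-1}(\jb{\bar Z^i_t}+M(\bar\mu^N_t)+M(\mu_t))$. On $\{t<\tau\}$ this is at most $C_LN^{-1/2}$, because $\jb{\bar Z^i_t}\le\sqrt N\,M(\bar\mu^N_t)$.

For the other terms, condition on $\cF^\beta_T$ and $\bar Z^i$. The product $u_{jk}\cdot u_{j'k'}$ has conditional mean zero when its four indices are distinct. There are at most $6N^3$ other quadruples, and each contributes at most $CM(\mu_t)^2$. Hence
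\[
\E\Big[\Big|N^{-2}\sum_{j,k\ne i}u_{jk}\Big|^2\,\Big|\,\cF^\beta_T,\bar Z^i\Big]\le\frac{CM(\mu_t)^2}N .
\]
We conclude using $\one_{t<\tau}\le\one_{M_\Psi(\mu_t)\le L}$ and $\E\Psi(\bar Z^i_t)^2\le C$.
\end{proof}

\begin{proposition}\label{coupling}
Let $(Z^{i,N})$ solve \eqref{particles} with arbitrary square-integrable $\cF_0$-measurable initial data. Put $\zeta^i=\bar Z^i-Z^{i,N}$ and $D_t^2=\frac1N\sum_i|\zeta^i_t|^2$. For all $R\ge1$,
\[
\frac1N\sum_{i=1}^N\E\sup_{t\le\tau}|\zeta^i_t|^2\le C_L\Big(\frac1N+R^2\,\E D_0^2+I_R\Big),\qquad I_R=\int_{\Psi>R}\jb z^2\,d\mu_0 .
\]
\end{proposition}

\begin{proof}
Let $A_i=\{\Psi(\bar Z^i_0)\le R\}\in\cF_0$. Apply Proposition \ref{key} to $\bar Z^i$ and $Z^{i,N}$, with $(\nu,\nu',\tilde\nu)=(\mu,\bar\mu^N,\mu^N)$. Here $\varepsilon_s\le D_s+e^i_s$, so Lemma \ref{sampling} gives
\[
\E\Big[\one_{A_i}\sup_{s\le t\wedge\tau}|\zeta^i_s|^2\Big]\le C_L\Big(R^2\,\E|\zeta^i_0|^2+\frac1N+\E\int_0^{t\wedge\tau}\Psi(\bar Z^i_s)^2D_s^2\,ds\Big).
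\]
On the complement of $A_i$ we use only moments. We have $\jb{Z^{i,N}_0}\le\jb{\bar Z^i_0}+|\zeta^i_0|$ and $M(\mu^N_0)\le M(\bar\mu^N_0)+D_0$. Lemmas \ref{moments}(b) and \ref{apriori} then give
\[
\E[\one_{A_i^c}\|\zeta^i\|_\infty^2]\le C\,\E\big[\one_{A_i^c}\big(\jb{\bar Z^i_0}^2+M(\bar\mu^N_0)^2\big)\big]+C\,\E\big[|\zeta^i_0|^2+D_0^2\big].
\]
By independence of the $\bar Z^j_0$, the first term on the right is at most $CI_R$.

Add the two estimates and average over $i$. For $s<\tau$ we have $\frac1N\sum_i\Psi(\bar Z^i_s)^2\le L^2$. The finite quantity $J(t)=\frac1N\sum_i\E\sup_{s\le t\wedge\tau}|\zeta^i_s|^2$ therefore satisfies
\[
J(t)\le C_L\Big(\frac1N+R^2\,\E D_0^2+I_R\Big)+C_L\int_0^tJ(s)\,ds ,
\]
and Gr\"onwall's lemma concludes.
\end{proof}

\subsection{Proof of the strong convergence.}

\begin{proof}[Proof of Theorem \ref{thm2}]
Enlarge $\cF_0$ by an independent i.i.d.\ sequence $(\bar Z^i_0)$ with law $\mu_0$. An optimal coupling of two empirical measures of size $N$ can be realized by a permutation. We may therefore relabel the particles, by an $\cF_0$-measurable permutation, so that
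\[
\frac1N\sum_i|Z^{i,N}_0-\bar Z^i_0|^p=W_p^p(\mu^N_0,\bar\mu^N_0).
\]
The relabelled $B^i$ are still independent $(\cF_t)$-Brownian motions, independent of $\beta$, and $\mu^N$ is unchanged. By hypothesis and by the law of large numbers in $\cP_p$, the quantity above tends to $0$ in $L^1(\Omega)$. In particular $\E D_0^2\to0$.

Let $\iota$ be uniform on $\{1,\dots,N\}$ and independent of everything else, and include it in $\cF_0$. By \eqref{tau} and Proposition \ref{coupling},
\[
\Pb(\|\zeta^\iota\|_\infty>\epsilon)\le\frac C{L^2}+\frac{C_L}{\epsilon^2}\Big(\frac1N+R^2\,\E D_0^2+I_R\Big).
\]
Let $N\to\infty$, then $R\to\infty$, then $L\to\infty$. We find that $\|\zeta^\iota\|_\infty\to0$ in probability.

By Lemmas \ref{moments}(b) and \ref{apriori}, $\E[\|\zeta^\iota\|_\infty^{2p}|\cF_0]\le CU_N^2$, where
\[
U_N=\jb{\bar Z^\iota_0}^p+|\zeta^\iota_0|^p+M(\mu^N_0)^p .
\]
The $U_N$ are uniformly integrable. Indeed, $\bar Z^\iota_0$ has law $\mu_0$, while $\zeta^\iota_0$ and $|M(\mu^N_0)-M(\mu_0)|\le W_p(\mu^N_0,\mu_0)$ tend to $0$ in $L^p$. By \eqref{ui},
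\begin{equation}\label{Lp}
\E\,W_p^p(\mu^N,\bar\mu^N)\le\frac1N\sum_i\E\|\zeta^i\|_\infty^p=\E\|\zeta^\iota\|_\infty^p\to0 .
\end{equation}

It remains to show that $\E\,W_p^p(\bar\mu^N,\mu)\to0$. The joint law of $(\bar\mu^N,\mu)$ does not depend on the relabelling, so we may ignore it. Conditionally on $\cF^\beta_T$, the $\bar Z^i$ are i.i.d.\ with law $\mu\in\cP_p(\cC)$. The law of large numbers gives $W_p(\bar\mu^N,\mu)\to0$ a.s. Moreover,
\[
W_p^p(\bar\mu^N,\mu)\le2^p\Big(\frac1N\sum_i\|\bar Z^i\|_\infty^p+\int\|z\|_\infty^p\,d\mu(z)\Big),
\]
which is uniformly integrable since $\E\|\bar Z^1\|_\infty^p<\infty$. This completes the proof.
\end{proof}

\subsection{Propagation of chaos.}

\begin{proof}[Proof of Theorem \ref{thm3}]
Here $D_0=0$, and the pairs $(\zeta^i,\tau)$, $1\le i\le N$, have the same law.

(i) Let $R\to\infty$ in Proposition \ref{coupling} and use \eqref{tau}. Tightness follows from
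\[
\Pb\big(\sqrt N\,\|\zeta^1\|_\infty>\lambda\big)\le\frac C{L^2}+\frac{C_L}{\lambda^2}.
\]

(ii) The proof of \eqref{Lp} applies with no relabelling and gives $\E\|\zeta^i\|_\infty^p\to0$. Hence $\prod_i\varphi_i(Z^{i,N})\to\prod_i\varphi_i(\bar Z^i)$ in $L^1$. The conditional expectation of the limit given $\cF^\beta_T$ is $\prod_i\int\varphi_i\,d\mu$.

(iii) When $g=0$, the construction of the solution does not involve $\beta$. So $\mu$ is deterministic and the $\bar Z^i$ are independent. By Lemma \ref{apriori}, the variables $S^i=\sup_t\Psi(\bar Z^i_t)^2$ are i.i.d.\ with finite variance. Let $m\ge1$ be their mean, let $\bar S=\frac1N\sum_iS^i$, and take $L=2\sqrt m$.

Since $M_\Psi(\mu_t)^2\le m$, the event $\{\tau<T\}$ forces $\bar S\ge4m$, and then $\bar S\le(\bar S-m)^2$. Therefore
\[
\E[\one_{\tau<T}\,\bar S]\le\operatorname{Var}(\bar S)\le C/N .
\]
Apply Lemma \ref{moments}(b) to the particle system restarted at time $\tau$, and use $M(\mu^N_\tau)\le M(\bar\mu^N_\tau)+D_\tau$. This gives
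\[
\frac1N\sum_i\E\Big[\one_{\tau<T}\sup_{\tau\le t\le T}|\zeta^i_t|^2\Big]\le C\,\E\big[\one_{\tau<T}\big(M(\mu^N_\tau)^2+\bar S\big)\big]\le C\,\E D_\tau^2+C\,\E[\one_{\tau<T}\,\bar S].
\]
By (i), the right side is at most $C/N$. Adding the estimate of (i) on $[0,\tau]$ proves (iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} S.~M. Ahn and S.-Y. Ha. Stochastic flocking dynamics of the Cucker-Smale model with multiplicative white noises. \emph{J. Math. Phys.} 51 (2010), 103301.

\bibitem{BCC} F.~Bolley, J.~A. Ca\~nizo and J.~A. Carrillo. Stochastic mean-field limit: non-Lipschitz forces and swarming. \emph{Math. Models Methods Appl. Sci.} 21 (2011), 2179--2210.

\bibitem{CCR} J.~A. Ca\~nizo, J.~A. Carrillo and J.~Rosado. A well-posedness theory in measures for some kinetic models of collective motion. \emph{Math. Models Methods Appl. Sci.} 21 (2011), 515--539.

\bibitem{CDP} P.~Cattiaux, F.~Delebecque and L.~P\'ed\`eches. Stochastic Cucker-Smale models: old and new. \emph{Ann. Appl. Probab.} 28 (2018).

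\bibitem{ChS} Y.-P. Choi and S.~Salem. Cucker-Smale flocking particles with multiplicative noises: stochastic mean-field limit and phase transition. \emph{Kinet. Relat. Models} 12 (2019).

\bibitem{CF} M.~Coghi and F.~Flandoli. Propagation of chaos for interacting particles subject to environmental noise. \emph{Ann. Appl. Probab.} 26 (2016).

\bibitem{CuS} F.~Cucker and S.~Smale. Emergent behavior in flocks. \emph{IEEE Trans. Automat. Control} 52 (2007), 852--862.

\bibitem{Erny} X.~Erny. Well-posedness and propagation of chaos for McKean-Vlasov equations with jumps and locally Lipschitz coefficients. \emph{Stochastic Process. Appl.} 150 (2022).

\bibitem{FH} N.~Fournier and D.~Heydecker. Stability, well-posedness and regularity of the homogeneous Landau equation for hard potentials. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 38 (2021).

\bibitem{HJR} S.-Y. Ha, J.~Jung and M.~R\"ockner. Collective stochastic dynamics of the Cucker-Smale ensemble under uncertain communication. \emph{J. Differential Equations} 284 (2021).

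\bibitem{HL} S.-Y. Ha and J.-G. Liu. A simple proof of the Cucker-Smale flocking dynamics and mean-field limit. \emph{Commun. Math. Sci.} 7 (2009).

\bibitem{HW1} S.-Y. Ha and X.~Wang. Weak stability and random mean-field limit of the phase-spatially extended kinetic Cucker-Smale model. arXiv:2607.23906 (2026).

\bibitem{HW2} S.-Y. Ha and X.~Wang. Weak flocking for phase-spatially extended kinetic Cucker-Smale equation in a confining force field. arXiv:2608.22709 (2026).

\bibitem{HLS} W.~Hong, W.~Liu and W.~Stannat. Quantitative blow-up and maximal solutions for McKean-Vlasov diffusions. arXiv:2612.05685 (2026).

\bibitem{Iac} M.~Iacobelli. A new perspective on Wasserstein distances for kinetic problems. \emph{Arch. Ration. Mech. Anal.} 244 (2022).

\bibitem{KX} T.~G. Kurtz and J.~Xiong. Particle representations for a class of nonlinear SPDEs. \emph{Stochastic Process. Appl.} 83 (1999).

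\bibitem{LSZ} D.~Lacker, M.~Shkolnikov and J.~Zhang. Superposition and mimicking theorems for conditional McKean-Vlasov equations. \emph{J. Eur. Math. Soc.} 25 (2023). Numbering as in arXiv:2004.00099.

\bibitem{LP} P.-L. Lions and B.~Perthame. Lemmes de moments, de moyenne et de dispersion. \emph{C. R. Acad. Sci. Paris S\'er. I} 314 (1992).

\bibitem{Mor} C.~S. Morawetz. Time decay for the nonlinear Klein-Gordon equation. \emph{Proc. Roy. Soc. London Ser. A} 306 (1968).

\bibitem{R} A.~Rosello. Weak and strong mean-field limits for stochastic Cucker-Smale particle systems. arXiv:1905.02499 (2019).

\bibitem{Sch} M.~Scheutzow. Uniqueness and non-uniqueness of solutions of Vlasov-McKean equations. \emph{J. Austral. Math. Soc. Ser. A} 43 (1987).

\bibitem{Sz} A.-S. Sznitman. Topics in propagation of chaos. In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX}, Lecture Notes in Math. 1464, Springer, 1991, 165--251.

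\bibitem{Vaes} U.~Vaes. Sharp propagation of chaos for the ensemble Langevin sampler. \emph{J. Lond. Math. Soc.} 110 (2024).

\end{thebibliography}

\end{document}
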